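\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cV}{{\cal V}}
\allowdisplaybreaks

\title{\bf A Sharp Bound on Relic Neutrino Condensates\\ and the Fate of Condensate Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In models of TeV scale gravity, a light pseudo-Nambu-Goldstone boson has been proposed to pair the relic neutrinos into a condensate that acts as dark energy. We show that this does not happen, using bounds that apply well beyond these models. In collisionless mean-field evolution under any number conserving interaction, the number of condensed fermions never exceeds the initial sum of $2f-1$ over the modes with occupation $f>1/2$. This bound is optimal. For relic neutrinos with degeneracy parameter $\xi_\nu$ it limits the condensate fraction to $\xi_\nu^4/72\zeta(3)$, for every mediator and coupling. With arbitrary collisions, the fraction in a symmetric gas stays below 4\% unless the gas is heated or loses entropy. Finally, every many-body state of non-relativistic neutrinos coupled to the Goldstone mode with strength $g$ has pressure $P\ge-(g/4\pi)^2M_\nu n_\nu$. For $M_\nu\le0.05$~eV this is less than 0.2\% of what dark energy requires, even at $g=4\pi$.
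\end{abstract}

\vskip 20pt

Measurements of the microwave background and of the expansion history show that the universe is dominated by a component with density $\rho_{DE}\simeq2.5\times10^{-11}$~eV$^4$ and pressure close to $-\rho_{DE}$~\cite{Planck}. The scale $\rho_{DE}^{1/4}$ lies near the neutrino masses, and many models try to relate the two. In some of them the neutrino mass depends on a light field~\cite{FNW,AZK}. In others the neutrinos form Cooper pairs~\cite{Caldi,Kapusta,BS,Chodos,Addazi}, and the resulting condensate has been suggested as the dark energy itself~\cite{BDMRS,DRS,DS}.

Most condensate models rely on the exchange of a spin zero boson of mass $m_s$. For one non-relativistic mass eigenstate $\psi$ of mass $M_\nu$ in a volume $\cV$, the Hamiltonian is the sum of the kinetic energies $\varepsilon_p=p^2/2M_\nu$ and the interaction
\begin{equation}
W=-\frac{1}{2\cV}\sum_{\bf q}c(q):\!O_{\bf q}^\dagger O_{\bf q}\!:\,,\qquad
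O_{\bf q}=\int d^3x\,e^{-i{\bf q}\cdot{\bf x}}\,\psi^\dagger o\,\psi\,,
\label{W}
\end{equation}
where
\begin{align}
\text{scalar:}&\quad o=1\,,& c(q)&=\frac{g^2}{q^2+m_s^2}\,,\nonumber\\
\text{pseudoscalar:}&\quad o=\boldsymbol\sigma\cdot\hat{\bf q}\,,& c(q)&=\frac{g^2}{4M_\nu^2}\,\frac{q^2}{q^2+m_s^2}\,.
\label{kernels}
\end{align}
We write ${\cal C}=\sup_q c(q)$ for the effective coupling strength. Dey and Sarkar~\cite{DS} identified the mediator with a pseudo-Nambu-Goldstone boson (pNGB) of the triplet Higgs model in large extra dimensions~\cite{MRS}. They estimated the gap at one benchmark point and left the parameter space open.

Their estimate starts from a filled Fermi sphere, as do the more detailed gap calculations for Yukawa forces and for neutrino clusters~\cite{Garani,Dvornikov}. The relic neutrinos do not fill a Fermi sphere, so one must ask whether a condensate can form at all. The closest results concern neutrino-antineutrino pairing. Huang and Wu~\cite{HW} found instabilities in discretized models when the occupation of a pair of modes crosses unity. Fiorillo, Raffelt and Sigl~\cite{FRS} showed that a feeble interaction can produce a pairing instability only at a discontinuity of the distribution. Their argument is linear, and it does not cover interaction energies comparable to the kinetic energy, which a light mediator can supply.

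In this article we shall obtain bounds that need neither linearization nor weak coupling. After identifying the force provided by the pNGB, we derive the optimal limit on the condensate that any collisionless evolution can produce, Eq.~(\ref{main}). We then allow arbitrary collisions, Eq.~(\ref{four}). Lastly we bound the negative pressure in every many-body state, Eq.~(\ref{Pall}), so that the conclusion on dark energy does not depend on how the state was formed.

The model of Ref.~\cite{DS} contains the Higgs doublet, a triplet and a bulk singlet, with vacuum expectation values $v$, $u$ and $z$ in our brane. Its Majoron $J$ becomes a pNGB through a soft term induced from a distant brane. Along the Majoron direction the singlet acquires the phase $e^{iJ/F}$, and so does the triplet, up to corrections of order $u^2/v^2$. Canonical normalization of $J$ fixes
\begin{equation}
F^2=z^2+\frac{u^2v^2}{v^2+4u^2}+\dots\,,
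\end{equation}
where the dots stand for the non-negative contributions of the bulk and the distant brane. The neutrino mass term is $-\frac12M_\nu e^{iJ/F}\nu\nu+{\rm h.c.}$ Absorbing the phase in $\nu$ gives a coupling of $\partial_\mu J/2F$ to the axial current. Its non-relativistic limit is the pseudoscalar line of Eq.~(\ref{kernels}), with
\begin{equation}
g=M_\nu/F\,,\qquad {\cal C}=1/4F^2\,.
\end{equation}
Ref.~\cite{DS} requires $z\gtrsim1$~MeV, but argues that the bulk volume enhances the coupling. We shall leave $F$ free, so that any such enhancement is covered. Majorana neutrinos also scatter through $\nu\nu\to J\to\nu\nu$, which adds a contact term in the spin singlet channel. We take $m_s<2M_\nu$, as in Ref.~\cite{DS}. The intermediate state then lies below threshold, and this term is repulsive.

The two-body potential is $-c(q)(\boldsymbol\sigma_1\cdot\hat{\bf q})(\boldsymbol\sigma_2\cdot\hat{\bf q})$, familiar from pion exchange~\cite{EW}. On a sphere of momentum $k$ the average of $c$ is
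\begin{equation}
\bar c=\frac{1}{4F^2}\left[1-\frac{m_s^2}{4k^2}\ln\left(1+\frac{4k^2}{m_s^2}\right)\right]>0\,.
\end{equation}
The spin factor equals $-1$ on a singlet, so the $^1S_0$ matrix element is $+\bar c$ and this channel is repulsive. On a triplet with spin vector ${\bf d}$ the spin factor is the reflection ${\bf d}\to{\bf d}-2\hat{\bf q}(\hat{\bf q}\cdot{\bf d})$, which takes $\hat{\bf p}$ to $\hat{\bf p}'$ when ${\bf q}={\bf p}'-{\bf p}$. The $^3P_0$ state ${\bf d}=\hat{\bf p}$ therefore has the eigenvalue $-\bar c$. No channel is more attractive, since the spin factor is unitary and $c\ge0$. The pNGB thus favours triplet pairs, and it is desirable to have a bound that does not refer to any particular channel.

We now turn to the formation of a condensate, for a completely general interaction. Let $a_k$ annihilate the modes of a comoving box, with $k$ running over momentum, helicity and flavour. The number of modes $D$ is finite but arbitrary. For any state define $\gamma_{kl}=\langle a_l^\dagger a_k\rangle$, $\alpha_{kl}=\langle a_la_k\rangle$ and the Nambu-Gor'kov density matrix~\cite{BLS}
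\begin{equation}
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^\dagger&1-\gamma^*\end{pmatrix},\qquad 0\le\Gamma\le1\,.
\end{equation}
The number of neutrinos is $N=\Tr\gamma$. The number of condensed neutrinos is
\begin{equation}
N_c=\Tr\alpha\alpha^\dagger\,,
\end{equation}
the squared norm of the pair wave function $\alpha$. This is the usual measure of off-diagonal long-range order~\cite{Yang}, and for a BCS state it equals $2\sum_{\bf p}|u_{\bf p}v_{\bf p}|^2$. The gap is linear in $\alpha$ and vanishes with $N_c$. The eigenvalues of $\Gamma$ come in pairs $\lambda_k$, $1-\lambda_k$ with $\lambda_k\le1/2$, and we call $Q=\sum_k\lambda_k$ the number of quasiparticles.

The key step is that every state satisfies
\begin{equation}
N_c\le N-Q\,.
\label{key}
\end{equation}
To prove it, set $R=1-2\Gamma$ and let $\Pi_1$, $\Pi_2$ project on the upper and lower blocks. Then
\begin{equation}
\Tr|R|=2D-4Q\,,\qquad \Tr(\Pi_1-\Pi_2)R=2D-4N\,,\qquad \Pi_1R\,\Pi_2=-2\alpha\,.
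\label{traces}
\end{equation}
Split $R=R_+-R_-$ into its positive and negative parts, so that $|R|=R_++R_-$. Subtracting the first two relations gives
\begin{equation}
4(N-Q)=2\,\Tr\Pi_2R_++2\,\Tr\Pi_1R_-\,.
\label{NQ}
\end{equation}
Since $0\le R_\pm\le1$, we have $R_\pm^2\le R_\pm$. With $\|X\|^2=\Tr X^\dagger X$ this implies
\begin{equation}
\|\Pi_1R_+\Pi_2\|^2\le\Tr\Pi_2R_+^2\le\Tr\Pi_2R_+\,,\qquad
\|\Pi_1R_-\Pi_2\|^2\le\Tr\Pi_1R_-^2\le\Tr\Pi_1R_-\,.
\end{equation}
Hence
\begin{equation}
4N_c=\|\Pi_1R_+\Pi_2-\Pi_1R_-\Pi_2\|^2\le2\|\Pi_1R_+\Pi_2\|^2+2\|\Pi_1R_-\Pi_2\|^2\le4(N-Q)\,,
\end{equation}
which is Eq.~(\ref{key}).

The evolution of $\Gamma$ can always be written as
\begin{equation}
\dot\Gamma=-i[{\cal H}(t),\Gamma]+{\cal K}(t)\,.
\label{eom}
\end{equation}
The Hermitian matrix ${\cal H}$ is the Hartree-Fock-Bogoliubov Hamiltonian~\cite{RS}. It includes the redshift, masses and mixing, all background fields, and the self-consistent normal and pairing potentials. It may be relativistic and inhomogeneous. The remainder ${\cal K}$ describes collisions and is dropped in mean-field theory. If $U(t,t')$ is the unitary propagator of ${\cal H}$, then
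\begin{equation}
R(t)=U(t,0)R(0)U^\dagger(t,0)-2\int_0^tdt'\,U(t,t'){\cal K}(t')U^\dagger(t,t')\,.
\end{equation}
The triangle inequality for the trace norm and Eq.~(\ref{traces}) give $Q(t)\ge Q(0)-\frac12\int_0^t\Tr|{\cal K}|\,dt'$. Inserting this in Eq.~(\ref{key}), we find
\begin{equation}
N_c(t)\le I+\big[N(t)-N(0)\big]+\frac12\int_0^t\Tr|{\cal K}|\,dt'\,,\qquad I\equiv N(0)-Q(0)\,.
\label{general}
\end{equation}
For an unpaired initial state with occupation numbers $f_k$ one has $\lambda_k=\min(f_k,1-f_k)$. If the interaction conserves the particle number, as Eq.~(\ref{W}) does, so do its mean-field equations. Collisionless evolution therefore obeys, at all times,
\begin{equation}
N_c(t)\le I=\sum_{k:\,f_k>1/2}(2f_k-1)\,.
\label{main}
\end{equation}
A small initial seed $\delta\Gamma$ changes $I$ by at most $|\delta N|+\frac12\Tr|\delta\Gamma|$. A gas with all $f_k\le1/2$ is thus nonlinearly stable against pairing, however strong the attraction. For homogeneous BCS dynamics the conservation of the $\lambda_k$ is the known conservation of the lengths of Anderson's pseudospins~\cite{Anderson,BL}. The use of such invariants to prove stability goes back to fluid and plasma physics~\cite{Holm}. We are not aware of an earlier statement of Eqs.~(\ref{general}) and (\ref{main}).

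After decoupling, the two helicities of a neutrino flavour have $f=1/(e^{y\mp\xi_\nu}+1)$, where $y=p/T_\nu$ and $T_\nu$ redshifts with the momenta. Only one helicity has $f>1/2$, and only for $y<|\xi_\nu|$. Using $\tanh x\le x$,
\begin{equation}
\frac{I}{\cV}=\frac{T_\nu^3}{2\pi^2}\int_0^{|\xi_\nu|}dy\,y^2\tanh\frac{|\xi_\nu|-y}{2}\le\frac{\xi_\nu^4T_\nu^3}{48\pi^2}\,.
\end{equation}
The density $n_\nu=N/\cV$ is even and convex in $\xi_\nu$, so it is at least its symmetric value $3\zeta(3)T_\nu^3/2\pi^2$. Therefore
\begin{equation}
\frac{N_c}{N}\le\frac{\xi_\nu^4}{72\,\zeta(3)}\,.
\label{relic}
\end{equation}
For three flavours the same bound holds with the largest $|\xi_\nu|$. The fraction is below $1.2\times10^{-6}$ for $|\xi_\nu|\le0.1$, and it vanishes for a symmetric background.

Eq.~(\ref{main}) cannot be improved without restricting the interaction. To see this, take an isotropic distribution with $I>0$ and group the modes into pairs $(k,\bar k)$ of opposite momenta and equal occupation. Each pair carries a pseudospin with $s^-=a_{\bar k}a_k$ and $\langle s^z\rangle=f_k-1/2$. Let $A$ be the sum of $s^-$ over the pairs with $f>1/2$. Their total pseudospin points up and has length $\ell_A=I/4$. Let $B$ be the sum over a large set of high-momentum pairs with $f\le\epsilon$. Their total pseudospin points down, and its length $\ell_B>\ell_A$ can be as large as we like. Consider the two-body interaction $\kappa(A^\dagger B+B^\dagger A)$, which conserves number and momentum and has no Hartree-Fock terms in these states. Each group rotates rigidly in the mean field of the other. Ignoring the kinetic energy for the moment, and writing $\langle A\rangle=\ell_A\sin\theta_A$ and $\langle B\rangle=-i\ell_B\sin\theta_B$, we obtain
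\begin{equation}
\dot\theta_A=2\kappa\ell_B\sin\theta_B\,,\qquad \dot\theta_B=2\kappa\ell_A\sin\theta_A\,.
\end{equation}
Start from a small seed $\theta_A=\theta_0>0$, $\theta_B=0$. The motion keeps $\ell_B(1-\cos\theta_B)=\ell_A(\cos\theta_0-\cos\theta_A)$. Both angles increase, $\theta_B$ stays away from $\pi$, and $\theta_A$ reaches $\pi$ in a finite time. At that moment
\begin{equation}
N_c\ge(1-2\epsilon)\,\ell_B\sin^2\theta_B\ge(1-2\epsilon)\left(1-\frac{\ell_A}{\ell_B}\right)\cos^2\frac{\theta_0}{2}\;I\,.
\end{equation}
This time scales as $1/\kappa$, so the neglected kinetic energy has an arbitrarily small effect at large $\kappa$. The right side tends to $I$ as $\epsilon,\theta_0\to0$ and $\ell_B\to\infty$. The interaction is artificial, but it shows that $I$ is the exact supremum, and that the coefficient in Eq.~(\ref{relic}) is optimal at small $\xi_\nu$.

We next include collisions. For a Boltzmann collision term, each two-body collision adds at most four to the last term of Eq.~(\ref{general}). As an order of magnitude estimate, a cross section $g^4/16\pi M_\nu^2$ gives about $10^{-7}({\rm MeV}/F)^4$ collisions per neutrino for $M_\nu=0.01$~eV, most of them near $T_\nu\sim M_\nu/3$. The pNGB model is then collisionless for $F\gtrsim1$~MeV. For stronger couplings we need a bound that does not count collisions.

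Such a bound follows from the entropy. For any many-body state of entropy $S$ and any numbers $h_k>0$,
\begin{equation}
\sum_k\Big[h_k\gamma_{kk}+\ln(1+e^{-h_k})\Big]-S\;\ge\;\sum_kh_k\coth\frac{h_k}{2}\;(\alpha\alpha^\dagger)_{kk}\,.
\label{entropy}
\end{equation}
This is a form of the relative entropy inequality of Frank, Hainzl, Seiringer and Solovej~\cite{FHSS}, and we include a short derivation. The function
\begin{equation}
G(r^2)=\tfrac12\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]=\sum_{j\ge1}\frac{r^{2j}}{2j(2j-1)}
\end{equation}
is increasing and convex in $r^2$. The Gaussian state has the largest entropy at given $\Gamma$, so $S\le D\ln2-\frac12\Tr G(R^2)$. In either block, the $k$th diagonal element of $R^2$ is at least $r_k^2+4b_k$, where $r_k=1-2\gamma_{kk}$ and $b_k=(\alpha\alpha^\dagger)_{kk}$. Jensen's inequality then gives $\frac12\Tr G(R^2)\ge\sum_kG(r_k^2+4b_k)$. At $t=\tanh(h/2)$ one has $G(t^2)=ht/2-\ln\cosh(h/2)$ and $G'(t^2)=h/4t$. The tangent at this point and $r^2-t^2\ge2t(r-t)$ yield
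\begin{equation}
G(r^2+4b)\ge\frac{hr}{2}-\ln\cosh\frac h2+\frac{hb}{t}\,.
\end{equation}
Summing over $k$ gives Eq.~(\ref{entropy}).

Consider one thermally isolated mass eigenstate with $\xi_\nu=0$. It starts with
\begin{equation}
\frac SN=\frac{7\pi^4}{135\,\zeta(3)}=4.2018\,,\qquad \frac{\langle p^2\rangle}{T_\nu^2}=\frac{15\,\zeta(5)}{\zeta(3)}=12.939\,.
\end{equation}
Suppose that $N$ is conserved, that $S$ does not decrease, and that $\langle p^2\rangle/T_\nu^2$ grows by at most a fraction $\delta\ge0$. Elastic collisions of non-relativistic neutrinos, however many, do not change $\langle p^2\rangle$. Choose $h=1.75+p^2/(8.4\,T_\nu^2)$ and put $w=e^{-1.75}$. From $\ln(1+x)\le x-x^2/2+x^3/3$,
\begin{equation}
\frac1N\sum_k\ln(1+e^{-h_k})\le\frac{4\pi^2}{3\zeta(3)}\left(\frac{4.2}{2\pi}\right)^{3/2}\left(w-\frac{w^2}{2^{5/2}}+\frac{w^3}{3^{5/2}}\right)=1.0098\,.
\end{equation}
The left side of Eq.~(\ref{entropy}), divided by $N$, is at most $1.75+1.5404(1+\delta)+1.0098-4.2018$. On the right side $h\coth(h/2)\ge2.486$. Hence
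\begin{equation}
\frac{N_c}{N}\le0.040+0.62\,\delta\,.
\label{four}
\end{equation}
No mean-field approximation has been made. Only the densities of number, entropy and kinetic energy enter, so the bound applies to any broken-symmetry phase with these densities. For a relativistic eigenstate the choice $h=p/T_\nu$ shows in the same way that $N_c=0$ unless the gas gains kinetic energy.

If the collisions bring the gas to equilibrium, BCS theory gives a stronger conclusion at any coupling. The BCS energy is
\begin{equation}
E=E_K+\tfrac12\langle\alpha|V|\alpha\rangle\,,\qquad E_K=\sum_k\varepsilon_k\gamma_{kk}\,,
\label{BCS}
\end{equation}
where $V$ is the two-body potential. Let $\varepsilon_1+\varepsilon_2+V\ge-E_b$, with $E_b=0$ if two neutrinos do not bind in vacuum. Let $T_*$, $\mu_*$ and $E_*$ be the temperature, chemical potential and energy of the ideal non-relativistic Fermi gas with the same $N$ and $S$. That gas has $S/N=2.83$ at $\mu_*=0$, so the relic value $S/N\ge4.20$ requires $\mu_*<0$. With $h=(\varepsilon-\mu_*)/T_*$, the left side of Eq.~(\ref{entropy}) is $(E_K-E_*)/T_*$. Using $\coth\ge1$ on the right side, we get
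\begin{equation}
E-E_*\ge\tfrac12\langle\alpha|\varepsilon_1+\varepsilon_2+V|\alpha\rangle+|\mu_*|N_c\ge\left(|\mu_*|-\frac{E_b}{2}\right)N_c\,.
\label{equil}
\end{equation}
Equilibrium minimizes $E$ at given $N$ and $S$, and the unpaired state attains $E_*$. The equilibrium state is therefore unpaired whenever $E_b<2|\mu_*|$. Expansion does not help, because it cannot lower $S/N$.

It remains to ask whether a condensate could supply the dark energy if it did form. The pressure relative to the vacuum is $P=-\partial E/\partial\cV$ at a fixed comoving state. For Eq.~(\ref{BCS}) this gives $3P\cV=2E_K+\langle\alpha|\widetilde V|\alpha\rangle$, with $\widetilde V=-\frac12{\bf r}\cdot\nabla V$. The upper block of $\Gamma^2\le\Gamma$ implies $\alpha\alpha^\dagger\le\gamma$, so that $2E_K\ge\langle\alpha|\varepsilon_1+\varepsilon_2|\alpha\rangle$. If $\widetilde E_b$ is the two-body binding energy in the potential $\widetilde V$, then
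\begin{equation}
P\ge-\frac{\widetilde E_b}{3}\,\frac{N_c}{\cV}\,.
\label{Ppair}
\end{equation}
Today $n_\nu\simeq112~{\rm cm}^{-3}=8.6\times10^{-13}$~eV$^3$ per eigenstate. Even complete condensation would need $\widetilde E_b\ge3\rho_{DE}/n_\nu\simeq87$~eV. For scalar exchange, by contrast, $\widetilde V\ge-g^2/8\pi r$, and the Coulomb spectrum gives $\widetilde E_b\le(g^2/4\pi)^2M_\nu/16$.

The BCS approximation can also be removed. Let $\psi$ contain the modes with $p\le\Lambda$, where $\Lambda\le M_\nu$ in a non-relativistic theory. Then $\psi_\sigma({\bf x})=\sqrt{n_\Lambda}\,d_\sigma$, where $n_\Lambda=\Lambda^3/6\pi^2$ and $d_\uparrow,d_\downarrow$ are canonical fermion operators at each point. On their four states, $(d^\dagger d)^2\le2\,d^\dagger d$ and $(d^\dagger\boldsymbol\sigma d)^2\le3\,d^\dagger d$. In the pseudoscalar case $O_{\bf q}^\dagger O_{\bf q}$ is bounded by the sum of the same expression over three orthogonal spin directions. Parseval's identity then gives, for both interactions,
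\begin{equation}
\frac1\cV\sum_{\bf q}O_{\bf q}^\dagger O_{\bf q}\le3n_\Lambda\int d^3x\,\psi^\dagger\psi=3n_\Lambda\hat N\,.
\label{op}
\end{equation}
Under expansion $q\propto\cV^{-1/3}$, so $-\cV\,\partial W/\partial\cV$ is Eq.~(\ref{W}) with $c$ replaced by $\tilde c=c+qc'/3$. In terms of $x=q^2/(q^2+m_s^2)$,
\begin{equation}
\tilde c={\cal C}(1-x)\left(1-\frac{2x}{3}\right)\ \ \text{(scalar)}\,,\qquad
\tilde c={\cal C}\,\frac{x(5-2x)}{3}\ \ \text{(pseudoscalar)}\,,
\end{equation}
and in both cases $0\le\tilde c\le{\cal C}$. Normal ordering subtracts a non-negative one-body operator from $O_{\bf q}^\dagger O_{\bf q}$, which can only raise the pressure. The kinetic energy and the repulsive contact term also contribute non-negative pressure. Eq.~(\ref{op}) therefore gives, in every many-body state,
\begin{equation}
P\ge-\frac{{\cal C}\Lambda^3}{4\pi^2}\,n_\nu\,,\qquad\text{and for the pNGB}\qquad
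P\ge-\left(\frac{g}{4\pi}\right)^2M_\nu\,n_\nu\,.
\label{Pall}
\end{equation}
The state may be paired in any channel, clustered, strongly correlated or far from equilibrium.

Numerically, the pNGB model obeys
\begin{equation}
\frac{-P}{\rho_{DE}}\le3.5\times10^{-4}\left(\frac{g}{4\pi}\right)^2\frac{M_\nu}{0.01~{\rm eV}}\,,
\end{equation}
for every $F$ and every $m_s<2M_\nu$. With $M_\nu=0.01$~eV and $F\ge1$~MeV the ratio is below $3\times10^{-22}$. The benchmark of Ref.~\cite{DS} has $M_\nu=0.01$~eV, $m_s=10^{-3}$~eV and ${\cal C}\sim10^6$~eV$^{-2}$, which would require a pNGB coupling $g\sim20$. Suppose instead that we grant an attractive scalar force with $g^2/m_s^2=10^6$~eV$^{-2}$. A potential has no bound state if $M_\nu\int_0^\infty r|V|\,dr<1$~\cite{Bargmann}. For both $V$ and $\widetilde V$ this quantity equals $g^2M_\nu/4\pi m_s=0.80$, so $E_b=\widetilde E_b=0$. By Eqs.~(\ref{equil}) and (\ref{Ppair}), the BCS equilibrium is unpaired and no BCS state has negative pressure. Beyond BCS theory, Eq.~(\ref{Pall}) still limits $-P$ to $9\times10^{-4}\rho_{DE}$.

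To summarize, a pair condensate can draw only on modes that were more than half filled, on newly created particles, or on collisions. In collisionless evolution at fixed particle number this gives an optimal bound, which for the relic neutrinos is of fourth order in their asymmetry. Collisions can condense at most 4\% of a symmetric gas that is not heated and keeps its entropy. Independently of formation, the neutrinos of the extra-dimensional model cannot provide the observed negative pressure at any perturbative coupling. The pressure bounds concern non-relativistic neutrinos with instantaneous interactions, and the formation bounds leave room for superfluid clusters that have shed their heat~\cite{Dvornikov}. Nothing here constrains the energy of the vacuum itself, including vacuum neutrino condensates~\cite{DF}, or the potential energy of a slowly varying scalar field~\cite{FNW}. Those remain possible ways of connecting neutrino masses to dark energy.

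\end{document}
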